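# The critical exponent in Jocić's inequality for self-adjoint derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the inequality

$$
\big|\!\big|\!\big|\,|AX-XB|^p\,\big|\!\big|\!\big|\;\le\;2^{p-1}\,\|X\|^{p-1}\,\big|\!\big|\!\big|\,|A|^{p-1}A\,X-X\,B|B|^{p-1}\,\big|\!\big|\!\big|
$$

for bounded self-adjoint operators $A,B$, a bounded operator $X$ and a unitarily invariant norm. Jocić proved it for $p\ge3$ in 1997 and asked whether it extends to $1<p<3$. We show that it holds for all unitarily invariant norms if and only if $p\ge2$. For $1<p<2$ it fails already for $2\times2$ matrices in the trace norm, although it remains true in the operator norm and, with $2^p$ in place of $2^{p-1}$, in every unitarily invariant norm. More generally, for $g(x)=x\,\gamma(x^2)$ with $\gamma$ operator monotone and $\gamma(0)=0$, the corresponding inequality holds exactly when $g(x)/x^2$ is nondecreasing on $(0,\infty)$. The proof tests one commutator against the polar factor of the other and uses a decomposition of the divided difference of $g$ into squares.

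**Contents.** 1 Introduction · 2 Elementary estimates · 3 The inequality below the exponent 3 · 4 Other approaches to commutator estimates · 5 Applications and open questions · 6 Conclusion · A Appendix

## 1 Introduction

### 1.1 What does noncommutativity cost?

For $p>1$, let $x^{\langle p\rangle}=|x|^{p-1}x$ denote the *signed power* of a real number $x$. It satisfies

$$
|a-b|^p\le 2^{p-1}\,\big|a^{\langle p\rangle}-b^{\langle p\rangle}\big|,\qquad a,b\in\mathbb R, \tag{1.1}
$$

with equality for $b=-a$. In perturbation theory one would like to replace $a,b$ by self-adjoint operators $A,B$, and the difference by the *derivation* $AX-XB$, without losing anything in the constant.

To treat all unitarily invariant norms at once, we write $s_1(Z)\ge s_2(Z)\ge\dots$ for the singular values of an operator $Z$ and

$$
Z\prec_w Y\quad\Longleftrightarrow\quad \sum_{j\le k}s_j(Z)\le\sum_{j\le k}s_j(Y)\quad\text{for all }k .
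$$

By Ky Fan's dominance theorem [3, Ch. IV], this is equivalent to $|\!|\!|Z|\!|\!|\le|\!|\!|Y|\!|\!|$ for every unitarily invariant norm (see Appendix A.1 for conventions). The operator version of (1.1) is then

$$
|AX-XB|^p\;\prec_w\;2^{p-1}\,\|X\|^{p-1}\,\big|A^{\langle p\rangle}X-XB^{\langle p\rangle}\big| \tag{J$_p$}
$$

for all bounded self-adjoint $A,B$ and all bounded $X$.

Jocić and Kittaneh [8] proved this for $X=1$ and odd integers $p$. Jocić [7, Theorem 3.1] established (J$_p$) for all real $p\ge3$, and asked [7, p. 33] whether it extends to $1<p<3$. (He states it for $AX+XB$, which amounts to replacing $B$ by $-B$.) Lazarević [9, Theorem 5.1] recently settled the case of *positive* $A$ and $B$, and notes that the question for arbitrary self-adjoint operators is not settled by his argument.

### 1.2 The search for the critical exponent

We answer Jocić's question. Together with his theorem, Corollary 3.7 shows that for $p>1$

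$$
\text{(J}_p\text{) holds}\quad\Longleftrightarrow\quad p\ge2 .
$$

Section 2 contains two elementary computations, which indicate the roles of the exponents $3$ and $2$. In Section 3 we prove our main result, Theorem 3.5, which decides the analogue of (J$_p$) for a whole class of odd functions. We also show there that the operator norm imposes no restriction on $p$ (Theorem 3.8). Section 4 compares the method with earlier ones, and Section 5 lists some consequences.

## 2 Elementary estimates

### 2.1 The second moment bound

By Lemma A.1, it suffices to prove our estimates for commutators of matrices. Let $M$ be a Hermitian matrix and $K$ a skew-Hermitian matrix with $\|K\|\le1$. Then

$$
H=[M,K]=MK-KM
$$

is Hermitian. For every vector $v$ and every $a>0$,

$$
|\langle Hv,v\rangle|=2\,|\operatorname{Re}\langle Kv,Mv\rangle|\le 2\,\|Mv\|\,\|v\|\le\frac1a\,\big\langle(M^2+a^2)v,v\big\rangle. \tag{2.1}
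$$

If $e$ is a unit eigenvector of $H$ with eigenvalue $\pm2a$, then (2.1) yields $\langle M^2e,e\rangle\ge a^2$. For $p\ge3$, Jensen's inequality turns this into $\langle|M|^{p-1}e,e\rangle\ge a^{p-1}$.

For $p<3$ this step is not available, since a lower bound on a second moment does not control moments of smaller order. In Section 3 we will therefore apply (2.1) to a suitably damped version of $e$.

### 2.2 A rotation in the plane

We next perturb a diagonal case of equality by a small rotation.

**Proposition 2.1.** *Let $g:\mathbb R\to\mathbb R$ be odd, continuous, strictly increasing and differentiable on $(0,\infty)$, with $g'(b)\to0$ as $b\downarrow0$. Suppose that*

$$
\operatorname{tr}\,2g\big(\tfrac12|A-B|\big)\le\operatorname{tr}|g(A)-g(B)| \tag{2.2}
$$

*for all real symmetric $2\times2$ matrices $A,B$. Then $a\,g'(a)\ge2g(a)$ for all $a>0$.*

*Proof.* Fix $a,b>0$. Let $R$ be the rotation through an angle $\vartheta$, put $s=\sin^2\vartheta$, and define

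$$
A=R\begin{pmatrix}a&0\\0&-b\end{pmatrix}R^T,\qquad B=-JAJ,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

Since $g$ is odd, $g(B)=-Jg(A)J$. Thus $A-B$ and $g(A)-g(B)$ are twice the diagonal parts of $A$ and $g(A)$, respectively. With $G=g(a)+g(b)$,

$$
A-B=2\operatorname{diag}\big(a-s(a+b),\;-b+s(a+b)\big),
$$

$$
g(A)-g(B)=2\operatorname{diag}\big(g(a)-sG,\;-g(b)+sG\big).
$$

For small $s\ge0$, inequality (2.2) therefore reads

$$
g\big(a-s(a+b)\big)+g\big(b-s(a+b)\big)\le(1-2s)\,G. \tag{2.3}
$$

Equality holds at $s=0$, so differentiation gives

$$
(a+b)\big(g'(a)+g'(b)\big)\ge2\big(g(a)+g(b)\big).
$$

Now let $b\downarrow0$. ∎

For $g(x)=x^{\langle p\rangle}$ the conclusion is $p\ge2$. Hence (J$_p$) is false for $1<p<2$.

## 3 The inequality below the exponent 3

### 3.1 Admissible functions and a decomposition into squares

We call $g$ *admissible* if $g(x)=x\,\gamma(x^2)$, where $\gamma\not\equiv0$ is continuous and operator monotone on $[0,\infty)$ with $\gamma(0)=0$. By Löwner's theorem [3, Ch. V], these $\gamma$ are exactly the nonzero functions

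$$
\gamma(u)=\beta u+\int_{(0,\infty)}\frac{u}{u+t^2}\,d\mu(t),\qquad \beta\ge0,\quad\int\frac{d\mu(t)}{1+t^2}<\infty, \tag{3.1}
$$

where $\mu$ is a positive measure.

The signed power $x^{\langle p\rangle}$ is admissible for $1<p\le3$. For $p<3$ we have $\beta=0$ and $d\mu=c_p\,t^{p-2}dt$ with a constant $c_p>0$. For $p=3$ we have $\beta=1$ and $\mu=0$.

Every admissible $g$ has the regularity required in Proposition 2.1. Indeed, $\gamma$ is concave, so $0<g'(b)\le3\gamma(b^2)$ for $b>0$. For later use we note that

$$
a\,g'(a)-2g(a)=a\big(2a^2\gamma'(a^2)-\gamma(a^2)\big)=a^3\Big(\beta+\int\frac{t^2-a^2}{(t^2+a^2)^2}\,d\mu(t)\Big). \tag{3.2}
$$

From now on $g$ is admissible, $M,K,H$ are as in Section 2.1, and

$$
Y=[g(M),K].
$$

We write $\{Z,H\}=ZH+HZ$ and

$$
\xi_t(x)=\frac{x^2}{x^2+t^2},\qquad\eta_t(x)=\frac{tx}{x^2+t^2}.
$$

Since $\xi_t^2+\eta_t^2=\xi_t$, all integrals below converge.

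**Lemma 3.1.** *With $\xi_t=\xi_t(M)$ and $\eta_t=\eta_t(M)$,*

$$
2Y=\{\gamma(M^2),H\}+\beta\,\{M,\{M,H\}\}+\int\Big(\{\eta_t,\{\eta_t,H\}\}+[\xi_t,[\xi_t,H]]\Big)\,d\mu(t).
$$

*Proof.* For real $x,y$ put $D_t=(x^2+t^2)(y^2+t^2)$. Then

$$
\eta_t(x)+\eta_t(y)=\frac{t(x+y)(xy+t^2)}{D_t},\qquad\xi_t(x)-\xi_t(y)=\frac{t^2(x+y)(x-y)}{D_t}.
$$

As $(xy+t^2)^2+t^2(x-y)^2=D_t$, the squares of these two expressions add up to $t^2(x+y)^2/D_t$. We insert this and (3.1) into

$$
2\big(g(x)-g(y)\big)=(x-y)\big(\gamma(x^2)+\gamma(y^2)\big)+(x+y)\big(\gamma(x^2)-\gamma(y^2)\big)
$$

and find that $2(g(x)-g(y))$ equals $x-y$ times

$$
\gamma(x^2)+\gamma(y^2)+\beta(x+y)^2+\int\Big(\big(\eta_t(x)+\eta_t(y)\big)^2+\big(\xi_t(x)-\xi_t(y)\big)^2\Big)d\mu(t).
$$

In an eigenbasis of $M$ with eigenvalues $x_i$, the entries of $H$ and $Y$ are $(x_i-x_j)K_{ij}$ and $(g(x_i)-g(x_j))K_{ij}$. The lemma follows entry by entry. ∎

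### 3.2 Testing with the polar factor

We now change to an orthonormal eigenbasis $e_1,\dots,e_n$ of $H$:

$$
He_j=\sigma_jh_je_j,\qquad \sigma_j\in\{-1,1\},\qquad h_1\ge\dots\ge h_n\ge0 .
$$

In the rest of this section, matrix entries $Z_{ij}=\langle Ze_j,e_i\rangle$ refer to this basis. For $k\le n$, let

$$
T_k=\sum_{j\le k}\sigma_j\,e_je_j^*
$$

be the polar factor of $H$, truncated to the $k$ largest singular values. By Ky Fan's maximum principle,

$$
\operatorname{tr}(T_kY)\le\sum_{j\le k}s_j(Y). \tag{3.3}
$$

To bound the left-hand side from below, we introduce the nonnegative numbers

$$
Q_{ij}=Q_{ji}=\int|\xi_t(M)_{ij}|^2\,d\mu(t),\qquad R_j=\sum_{i:\ \sigma_i\ne\sigma_j}h_i\,Q_{ij}.
$$

**Lemma 3.2.** *For every $k\le n$,*

$$
\operatorname{tr}(T_kY)\ge\sum_{j\le k}\Big(h_j\,\gamma(M^2)_{jj}+2R_j\Big).
$$

*Proof.* Put $w_j=1$ for $j\le k$ and $w_j=0$ otherwise. For Hermitian $Z$, expanding the trace and symmetrizing in $i,j$ gives

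$$
\operatorname{tr}\big(T_k(Z^2H\pm2ZHZ+HZ^2)\big)=\sum_{i,j}(\sigma_iw_i\pm\sigma_jw_j)(\sigma_ih_i\pm\sigma_jh_j)\,|Z_{ij}|^2 .
$$

Each coefficient on the right equals either $(w_i+w_j)(h_i+h_j)$ or $(w_i-w_j)(h_i-h_j)$. Both are nonnegative, because $w$ and $h$ are nonincreasing.

We apply this to Lemma 3.1. We discard the double anticommutators, and in the double commutators we keep only the pairs with $\sigma_i\ne\sigma_j$. This leaves

$$
\operatorname{tr}(T_kY)\ge\sum_{j\le k}h_j\,\gamma(M^2)_{jj}+\frac12\sum_{\sigma_i\ne\sigma_j}(w_i+w_j)(h_i+h_j)\,Q_{ij},
$$

where the last sum runs over ordered pairs. Finally,

$$
(w_i+w_j)(h_i+h_j)-2(w_ih_j+w_jh_i)=(w_i-w_j)(h_i-h_j)\ge0 .
$$

Hence the last term is at least $\sum_{\sigma_i\ne\sigma_j}(w_ih_j+w_jh_i)Q_{ij}=2\sum_{j\le k}R_j$. ∎

The following estimate replaces Jensen's inequality from Section 2.1. Its constants match exactly the amount $2R_j$ retained in Lemma 3.2.

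**Proposition 3.3.** *Let $h_j=2a>0$. Then*

$$
h_j\,\gamma(M^2)_{jj}+2R_j\ge g(a).
$$

*If $a\,g'(a)\ge2g(a)$, then*

$$
h_j\,\gamma(M^2)_{jj}+2R_j\ge 2g(a).
$$

*Proof.* For $u\ge0$ define

$$
\ell(u)=\beta+\int\frac{t^2}{(u+t^2)(a^2+t^2)}\,d\mu(t),\qquad\text{so that}\qquad\gamma(u)-\gamma(a^2)=(u-a^2)\,\ell(u).
$$

The function $\ell$ is positive, continuous and nonincreasing. We abbreviate

$$
\ell_0=\ell(0)=\frac{\gamma(a^2)}{a^2},\qquad\ell_1=\ell(a^2)=\gamma'(a^2),\qquad W=\ell(M^2).
$$

*Step 1: the off-diagonal entries of $W$.* We have

$$
W=\ell_0-\int\frac{\xi_t(M)}{a^2+t^2}\,d\mu(t).
$$

For $i\ne j$, the Cauchy–Schwarz inequality therefore gives

$$
|W_{ij}|^2\le Q_{ij}\int\frac{d\mu(t)}{(a^2+t^2)^2}=\frac{\ell_0-\ell_1}{a^2}\,Q_{ij}. \tag{3.4}
$$

*Step 2: the damped eigenvector.* Let $v=We_j$. By (3.4),

$$
\sigma_j\langle Hv,v\rangle=\sum_i\sigma_i\sigma_jh_i|W_{ij}|^2\ge2a\,W_{jj}^2-\frac{\ell_0-\ell_1}{a^2}\,R_j .
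$$

By (2.1), the left-hand side is at most $a^{-1}\big((M^2+a^2)W^2\big)_{jj}$. Since $R_j\ge0$, every $\theta>0$ with $\theta\ge\ell_0-\ell_1$ satisfies

$$
2R_j\ge\frac{2a}{\theta}\Big(2a^2\,W_{jj}^2-\big((M^2+a^2)W^2\big)_{jj}\Big).
$$

We now use $W_{jj}^2\ge2\omega W_{jj}-\omega^2$, valid for any real $\omega$, together with $\gamma(M^2)=\gamma(a^2)+(M^2-a^2)W$. This yields

$$
h_j\,\gamma(M^2)_{jj}+2R_j\ \ge\ 2g(a)+\frac{2a}{\theta}\,F(M^2)_{jj}, \tag{3.5}
$$

where

$$
F(u)=\theta\,(u-a^2)\,\ell(u)+2a^2\big(2\omega\,\ell(u)-\omega^2\big)-(u+a^2)\,\ell(u)^2 .
$$

It remains to choose $\theta$ and $\omega$ and to bound the scalar function $F$ on $[0,\infty)$.

*Step 3: the first assertion.* For $\theta=\ell_0$ and $\omega=\ell_0/2$,

$$
F(u)=(u+a^2)\,\ell(u)\big(\ell_0-\ell(u)\big)-\tfrac12a^2\ell_0^2\ \ge\ -\tfrac12a^2\ell_0^2 .
$$

The right-hand side of (3.5) is thus at least $2g(a)-a^3\ell_0=g(a)$.

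*Step 4: the second assertion.* By (3.2), the hypothesis means $\ell_0\le2\ell_1$. We may therefore choose $\theta=\omega=\ell_1$, and then

$$
F(u)=\big(\ell_1-\ell(u)\big)\,\big((u+a^2)\,\ell(u)-2a^2\ell_1\big). \tag{3.6}
$$

The first factor is nonpositive for $u\le a^2$ and nonnegative for $u\ge a^2$. We claim that the same is true of the second.

With $d\nu=t^2(a^2+t^2)^{-1}d\mu$, the Cauchy–Schwarz inequality gives, for $u>0$,

$$
\ell'(u)^2=\Big(\int\frac{d\nu}{(u+t^2)^2}\Big)^2\le\int\frac{d\nu}{u+t^2}\int\frac{d\nu}{(u+t^2)^3}\le\tfrac12\,\ell(u)\,\ell''(u).
$$

Thus $1/\ell$ is concave, and so is

$$
\psi(u)=\frac1{\ell(u)}-\frac{u+a^2}{2a^2\ell_1}.
$$

Now $\psi(0)=1/\ell_0-1/(2\ell_1)\ge0$ and $\psi(a^2)=0$. Hence $\psi\ge0$ on $[0,a^2]$ and $\psi\le0$ on $[a^2,\infty)$. The second factor in (3.6) equals $-2a^2\ell_1\,\ell(u)\,\psi(u)$, which proves the claim.

Consequently $F\ge0$, and (3.5) gives the assertion. ∎

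Indices with $h_j=0$ contribute nonnegative terms in Lemma 3.2, and $g(0)=0$. Summation therefore gives the following.

**Corollary 3.4.** *For every $k\le n$,*

$$
\operatorname{tr}(T_kY)\ge\sum_{j\le k}g(h_j/2).
$$

*If $a\,g'(a)\ge2g(a)$ at each nonzero $a\in\{h_1/2,\dots,h_k/2\}$, then*

$$
\operatorname{tr}(T_kY)\ge2\sum_{j\le k}g(h_j/2).
$$

### 3.3 The main results

The necessary condition of Section 2.2 has now reappeared as a sufficient one.

**Theorem 3.5.** *For an admissible function $g$, the following are equivalent.*

1. *For all bounded self-adjoint $A,B$ and all $X$ with $\|X\|\le1$,*
$$
2\,g\big(\tfrac12|AX-XB|\big)\;\prec_w\;|g(A)X-Xg(B)| . \tag{3.7}
$$
2. *The trace inequality (2.2) holds for all real symmetric $2\times2$ matrices.*
3. *The function $g(x)/x^2$ is nondecreasing on $(0,\infty)$.*

*Without the leading factor $2$, the relation (3.7) holds for every admissible $g$.*

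**Remark 3.6.** The constant in (3.7) cannot be improved, since equality holds for $B=-A$ and $X=1$.

The theorem is not confined to powers. The function $g(x)=x^2\arctan x$ is admissible, with $\beta=0$ and $\mu$ equal to Lebesgue measure on $(1,\infty)$, and it satisfies (3.7). The admissible function $g(x)=x\log(1+x^2)$ does not.

*Proof of Theorem 3.5.* Statement 2 is a special case of statement 1. Statement 3 says that $a\,g'(a)\ge2g(a)$ for all $a>0$, so it follows from statement 2 by Proposition 2.1.

Assume statement 3. Corollary 3.4 and (3.3) give

$$
\sum_{j\le k}2\,g\big(\tfrac12s_j([M,K])\big)\le\sum_{j\le k}s_j\big([g(M),K]\big)
$$

for all $k$, all Hermitian matrices $M$ and all skew-Hermitian contractions $K$. Lemma A.1 then yields (3.7).

The final assertion follows in the same way from the first part of Corollary 3.4. ∎

We apply the theorem to $g(x)=x^{\langle p\rangle}$ and, for $X\ne0$, to the contraction $X/\|X\|$.

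**Corollary 3.7 (Jocić's question).** *The inequality (J$_p$) holds for $2\le p\le3$. For $1<p<2$ it is false, but it becomes true if $2^{p-1}$ is replaced by $2^p$.*

The counterexample of Section 2.2 involves two singular values of very different size. If only the largest singular value is taken into account, the obstruction disappears.

**Theorem 3.8 (Operator norm).** *Let $1<p<3$. For all bounded self-adjoint $A,B$ and all bounded $X$,*

$$
\|AX-XB\|^p\le2^{p-1}\,\|X\|^{p-1}\,\big\|A^{\langle p\rangle}X-XB^{\langle p\rangle}\big\| .
$$

*Proof.* Let $g(x)=x^{\langle p\rangle}$. By homogeneity and Lemma A.1, it suffices to show $\|Y\|\ge2g(a)$, where $a=h_1/2>0$.

For $\tau>0$ we split the integral (3.1) at $t=\tau$:

$$
g(x)=\kappa_\tau x-\Psi_\tau(x)+g_\tau(x),
$$

where

$$
\kappa_\tau=\int_0^\tau d\mu,\qquad\Psi_\tau(x)=\int_0^\tau\frac{t^2x}{x^2+t^2}\,d\mu(t),\qquad g_\tau(x)=\int_\tau^\infty x\,\xi_t(x)\,d\mu(t).
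$$

Here $d\mu=c_p\,t^{p-2}dt$, so $\kappa_\tau<\infty$ and $\Psi_\tau(x)=\tau^p\,\Psi_1(x/\tau)$.

The function $\Psi_1$ is odd and continuous, positive on $(0,\infty)$ and decreasing on $[1,\infty)$. Hence $|\Psi_1|$ attains its maximum at some $x_*\in(0,1]$. We choose $\tau=a/x_*\ge a$. Then $\sup|\Psi_\tau|=\Psi_\tau(a)$, and so

$$
\big\|[\Psi_\tau(M),K]\big\|\le2\,\Psi_\tau(a).
$$

The function $g_\tau$ is admissible, and its measure is carried by $(a,\infty)$. By (3.2) it satisfies $a\,g_\tau'(a)\ge2g_\tau(a)$, so Corollary 3.4 applies to $g_\tau$ with $k=1$. Since $\operatorname{tr}(T_1H)=2a$, we conclude that

$$
\|Y\|\ge\operatorname{tr}(T_1Y)\ge2\kappa_\tau a-2\Psi_\tau(a)+2g_\tau(a)=2g(a).\qquad∎
$$

## 4 Other approaches to commutator estimates

### 4.1 Positive operators

For $A,B\ge0$ the scalar constant is $1$ instead of $2^{p-1}$. The case $X=1$ goes back to Powers and Størmer [11], Birman, Koplienko and Solomyak [5], and Ando [2]. Testing against the sign of $A-B$ is the classical proof of the Powers–Størmer inequality, and (3.3) is a truncated form of that device.

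Bhatia and Kittaneh [4] admitted a contraction $X$, at the price of a factor $5/4$ in the estimate for fractional powers. Colbrook removed this factor in the operator norm, as reported in [9, Section 1]. Lazarević [9] removed it for all unitarily invariant norms and obtained

$$
|AX-XB|^p\prec_w\|X\|^{p-1}\,|A^pX-XB^p|\qquad(A,B\ge0,\ p>1).
$$

His work is the closest to ours. In particular, the pairing of eigenvectors through the inequality $(w_i-w_j)(h_i-h_j)\ge0$, which we use in Lemma 3.2, appears in [9, Lemma 3.1].

That lemma relies on the positivity of $e^{tK}Me^{-tK}$, which is not available for indefinite $M$. Nor can one simply treat the positive and negative parts of $M$ separately, because the absolute value is not Lipschitz continuous in the operator norm or the trace norm [6]. In our argument, positivity is replaced by the damped eigenvector of Proposition 3.3. The error it introduces is absorbed by the double commutators of Lemma 3.1.

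### 4.2 General Hölder estimates

Aleksandrov and Peller [1] showed that every Hölder function of order $r\in(0,1)$ is operator Hölder, and Ricard [12] proved Hölder estimates for the noncommutative Mazur maps. These results are much more general, but they do not provide the scalar constant.

The splitting in Theorem 3.8, which estimates one part of a function by its supremum alone, is a familiar device in this area, cf. [4, 10].

## 5 Applications and open questions

### 5.1 Signed roots

Let $0<r<1$ and $x^{\langle r\rangle}=\operatorname{sgn}(x)|x|^r$. We apply Theorem 3.8, or [7] if $r\le\frac13$, to $A^{\langle r\rangle}$ and $B^{\langle r\rangle}$ with $p=1/r$. This gives

$$
\big\|A^{\langle r\rangle}X-XB^{\langle r\rangle}\big\|\le(2\|X\|)^{1-r}\,\|AX-XB\|^r .
$$

The optimal Hölder constant of the signed root is thus the same for operators as for numbers. For $r\le\frac12$, the inequality (J$_{1/r}$) gives the corresponding estimate in the Schatten norms:

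$$
\big\|A^{\langle r\rangle}X-XB^{\langle r\rangle}\big\|_{q/r}\le(2\|X\|)^{1-r}\,\|AX-XB\|_q^{\,r},\qquad1\le q<\infty .
$$

For $q=1$, Proposition 2.1 shows that the restriction $r\le\frac12$ is necessary.

### 5.2 Outlook

For $1<p<2$, the best constant valid in all unitarily invariant norms lies in the interval $(2^{p-1},2^p]$. We have not determined its value. In the same range of $p$, we have also not determined exactly which norms, other than the operator norm, retain the constant $2^{p-1}$.

## 6 Conclusion

Jocić's inequality holds in every unitarily invariant norm precisely for $p\ge2$. Within the class of admissible functions, the only obstruction is the plane rotation of Section 2.2. The table summarizes the best constant $C$ in

$$
\big|\!\big|\!\big|\,|AX-XB|^p\,\big|\!\big|\!\big|\le C\,\|X\|^{p-1}\,\big|\!\big|\!\big|A^{\langle p\rangle}X-XB^{\langle p\rangle}\big|\!\big|\!\big|
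$$

for self-adjoint $A$ and $B$.

| Exponent | Operator norm | All unitarily invariant norms |
|---|---|---|
| $p\ge3$ | $2^{p-1}$ (Jocić [7]) | $2^{p-1}$ (Jocić [7]) |
| $2\le p<3$ | $2^{p-1}$ (Theorem 3.8) | $2^{p-1}$ (Corollary 3.7) |
| $1<p<2$ | $2^{p-1}$ (Theorem 3.8) | $2^{p-1}<C\le2^p$ (Corollary 3.7) |

## A Appendix

### A.1 Notation

- Operators are bounded and act on a complex Hilbert space. We write $\|Z\|$ for the operator norm, $\|Z\|_q$ for the Schatten norm, and $|Z|=(Z^*Z)^{1/2}$.
- The singular values are
$$s_j(Z)=\sup_{\dim V=j}\ \min_{v\in V,\ \|v\|=1}\|Zv\|,$$
with $s_j(Z)=0$ if $j$ exceeds the dimension of the domain. They do not increase under compression, and $|s_j(Z)-s_j(Z')|\le\|Z-Z'\|$.
- If $G:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing with $G(0)=0$, then $s_j(G(|Z|))=G(s_j(Z))$.
- A unitarily invariant norm is $|\!|\!|Z|\!|\!|=\sup_k\Phi(s_1(Z),\dots,s_k(Z),0,\dots)$, where $\Phi$ is a symmetric norming function. The value $\infty$ is allowed.

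### A.2 From matrix commutators to operator derivations

The following reduction is standard; compare [9, Section 4].

**Lemma A.1.** *Let $g:\mathbb R\to\mathbb R$ be continuous, and let $G:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with $G(0)=0$. Let either $m=2k$ or $m=k=1$. Suppose that*

$$
\sum_{j\le m}G\big(s_j([M,K])\big)\le\sum_{j\le m}s_j\big([g(M),K]\big)
$$

*for all Hermitian matrices $M$ and all skew-Hermitian contractions $K$ of the same size. Then*

$$
\sum_{j\le k}G\big(s_j(AX-XB)\big)\le\sum_{j\le k}s_j\big(g(A)X-Xg(B)\big)
$$

*for all bounded self-adjoint $A,B$ and all $X$ with $\|X\|\le1$.*

*Proof.* Write $Z=AX-XB$ and $Z_g=g(A)X-Xg(B)$.

First let $A,B$ be Hermitian matrices, possibly of different sizes. For

$$
M=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad K=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix}
$$

we have

$$
[M,K]=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad[g(M),K]=\begin{pmatrix}0&Z_g\\Z_g^*&0\end{pmatrix}.
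$$

The nonzero singular values of these two matrices are those of $Z$ and $Z_g$, each repeated twice. This proves the claim for matrices.

Next let $A,B$ be operators with finite spectra, and let $\varepsilon>0$. For each $j\le k$ not exceeding the dimension of the space, choose a $j$-dimensional subspace $V_j$ on which $\|Zv\|\ge(s_j(Z)-\varepsilon)\|v\|$.

Because the spectra are finite, there is a finite-dimensional $B$-invariant subspace $\mathcal K_B$ containing all $V_j$. There is likewise a finite-dimensional $A$-invariant subspace $\mathcal K_A$ containing $Z\mathcal K_B$. Let $P$ be the orthogonal projection onto $\mathcal K_A$.

We apply the matrix case to $A|_{\mathcal K_A}$, $B|_{\mathcal K_B}$ and $PX|_{\mathcal K_B}$. The two derivations become $Z|_{\mathcal K_B}$ and $PZ_g|_{\mathcal K_B}$, and for $j\le k$

$$
s_j(Z|_{\mathcal K_B})\ge s_j(Z)-\varepsilon,\qquad s_j(PZ_g|_{\mathcal K_B})\le s_j(Z_g).
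$$

Letting $\varepsilon\downarrow0$ proves the claim for operators with finite spectra.

Finally, every bounded self-adjoint operator is a norm limit of self-adjoint operators with finite spectrum. Both sides of the asserted inequality are norm continuous in $A$ and $B$, so the general case follows. ∎
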